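\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}\,}
\newcommand{\tr}{{\rm tr}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\title[Difference equations with typical meromorphic potentials]
{Positive Lyapunov exponents and localization for difference equations
with typical meromorphic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the equation $\psi(z+h)+\psi(z-h)+v(z)\psi(z)=E\psi(z)$ with a
Diophantine shift $h$ and a real periodic meromorphic potential $v$ having at
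least one real pole. We prove that, for a typical such potential, the Lyapunov
exponent is bounded below by a positive constant on the whole energy axis. The
potential need not be large or monotone. For almost every $h$, the corresponding
quasi-periodic operator has a complete set of exponentially decaying
eigenfunctions. So, the behavior of the Maryland model is the typical one, and
the critical phases of other solvable meromorphic models are destroyed by
arbitrarily small perturbations.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the difference Schr\"odinger equation
\begin{equation}\label{main}
\psi(z+h)+\psi(z-h)+v(z)\psi(z)=E\psi(z).
\end{equation}
Here $E$ is real, the {\it shift} $h$ is irrational, and the {\it potential} $v$
is $1$-periodic, meromorphic in a neighborhood of $\R$ and real on $\R$. On the
lattice $\theta+h\Z$, it becomes the spectral equation of the operator
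\begin{equation}\label{op}
(H_\theta\psi)_k=\psi_{k+1}+\psi_{k-1}+v(\theta+kh)\psi_k
\end{equation}
in $\ell^2(\Z)$. A pole of $v$ generates an infinite chain of poles of solutions
to~\eqref{main}. A.~Fedotov and F.~Klopp~\cite{FK} described the solutions near
such a chain for small $h$, with a view to studying the eigenfunctions of the
Maryland model $v(z)=\lambda\cot\pi z$. We address the global question behind
this analysis: what does a pole do to the eigenfunctions of~\eqref{op}?

The Maryland model is explicitly solvable. For all $\lambda\ne0$, its Lyapunov
exponent is positive at all energies, and, for Diophantine $h$, all its states
are exponentially localized~\cite{GFP,Si}; see~\cite{JL} for general $h$.
Localization at all couplings extends to {\it monotone} potentials~\cite{Ka,JK}.
For meromorphic potentials that are not monotone, it was proved at {\it large}
coupling~\cite{JSY,Zh}. For a general potential with a real pole, the theorem of
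B.~Simon and T.~Spencer~\cite{SS} excludes absolutely continuous spectrum, and the
Lyapunov exponent is positive for almost every $E$. This does not determine the
spectral type, as the spectral measures can live on a set of measure zero. In
fact, for
\begin{equation}\label{gpd}
v(z)=\frac{\lambda}{\cos2\pi z-\cos 2\pi a},\qquad 0<a<1/2,
\end{equation}
the Lyapunov exponent vanishes on the whole part of the spectrum located in
$[-2,2]$, see~\cite{LXLS,ZZ}. One speaks of a critical phase bounded by anomalous
mobility edges. For rigorous spectral results on such phases in Jacobi matrices,
see~\cite{WZ}. Thus, solvable models display two opposite behaviors, and one would
like to know which is the rule.

For potentials without poles, the typical behavior is described by A.~Avila's
global theory~\cite{Av}: a typical potential has no critical energies, but the
Lyapunov exponent vanishes in a stable way on the subcritical part of the
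spectrum. We solve the corresponding problem for meromorphic potentials. In the
presence of a real pole, the Lyapunov exponent typically has no zeros at all.

We write $e(z)=e^{2\pi iz}$, $\T=\R/\Z$, $\|t\|={\rm dist}(t,\Z)$,
$F_\pm(z)=F(z\pm h)$ and $\int_yF=\int_0^1F(x+iy)\,dx$. Periodic means
$1$-periodic, and $F(z)=\sum\hat F_ke(kz)$ is the Fourier series. The letters $C$
and $c$ denote various positive constants. The shift is {\it Diophantine} if
$\|kh\|\ge\gamma|k|^{-\tau}$ for some $\gamma>0$, $\tau\ge1$ and all integers
$k\ne0$.

\section{Main results}
\subsection{The Lyapunov exponent}
Put $V=E-v$ and
\begin{equation*}
A(z)=\begin{pmatrix}V(z)&-1\\1&0\end{pmatrix},\qquad
A_n(z)=A(z+(n-1)h)\cdots A(z+h)A(z).
\end{equation*}
The Lyapunov exponent on the line $\im z=y$ is
$L(V,y)=\lim_{n\to\infty}\frac1n\int_y\ln\|A_n\|\ge0$. We set $L(V)=L(V,0)$.

\subsection{Positivity at all energies}
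\subsubsection{The potentials we study}
Let $v_0$ be any potential; it may have real poles of any order, or none. Let
$v_1$ be a potential whose only pole in $\T$ is a simple pole at $0$, e.g.,
$v_1(z)=\lambda\cot\pi z$, $\lambda\ne0$. Fix any $\varepsilon_0,b_0>0$, and put
\begin{equation}\label{family}
v_{a,w}(z)=v_0(z)+v_1(z-a)+w(z),\qquad
w(z)=\sum_{k\ge1}\big(c_ke(kz)+\bar c_ke(-kz)\big).
\end{equation}
Here $a\in\T$, and the $c_k$ are independent and uniformly distributed in the disks
$|c_k|\le\varepsilon_0e^{-2\pi b_0k}$. We denote the set of these $w$ by
$\mathcal W$ and their law by $\mathbb P$. Any potential with a simple real pole
is of the form $v_{a,0}$, and $w$ is an arbitrarily small analytic perturbation.

\subsubsection{The main theorem}
\begin{theorem}\label{th:main}
Let $h$ be Diophantine. For almost every $(a,w)$,
\begin{equation}\label{pos}
\inf_{E\in\R}L(E-v_{a,w})>0.
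\end{equation}
If $v_0$ has no real poles, \eqref{pos} holds for every $a$ and almost every $w$.
The set of $(h,a,w)$ satisfying~\eqref{pos} is open in
$(\R\setminus\mathbb Q)\times\T\times\mathcal W$.
\end{theorem}
So, for a Diophantine $h$, the parameters satisfying~\eqref{pos} form an open dense
set of full measure. In particular, for almost every $a$, the critical phase
of~\eqref{gpd} disappears when one adds a typical small $w$.

\subsubsection{Exceptional potentials}
One has to exclude some potentials even when there is only one pole. Let $g$ be
real analytic and periodic, $g(h)\ne g(-h)$, and $u(z)=e^{g(z)}\sin\pi z$. Then
$v=-(u_++u_-)/u$ has one simple pole in $\T$. For $E=0$, equation~\eqref{main} has
the bounded non-decaying solution $u$, and so $L(-v)=0$.

\subsection{Localization}
\begin{theorem}\label{th:loc}
For almost every $(a,w)$, the following holds. Let $\theta\in\R$ be any point that
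is not a pole of $v=v_{a,w}$. Then, for almost every $h$, the operator $H_\theta$
has pure point spectrum, and all its eigenfunctions decay exponentially.
\end{theorem}
We deduce this from Theorem~\ref{th:main} by the method of J.~Bourgain and
M.~Goldstein~\cite{BG}. For analytic potentials, positivity is now known to imply
localization for each Diophantine $h$~\cite{GJ}. We do not prove this refinement
for meromorphic potentials.

\subsection{The idea of the proof and the plan of the paper}
We have to show that the set $\{L=0\}$, considered in the space of potentials and
energies, has a projection of measure zero along the energy axis. From~\cite{Av}
we take the strategy of placing this set in hypersurfaces and applying Kotani
theory along monotone directions tangent to them. The poles create a new
difficulty: one can have $L(V,y)=0$ for all small $y>0$, as for~\eqref{gpd}. For
analytic potentials, this is the stable subcritical regime. Here, we have to
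exclude it, and uniform hyperbolicity is not available to define a hypersurface.

Our tool is the product $G$ of two Bloch solutions constructed above the real
line. It determines the normal to $\{L=0\}$ and satisfies a quadratic difference
equation. We analyze this equation at the pole of $v$. If the normal admits no
monotone tangent direction, then the two half-line operators separated by the pole
have a common eigenvalue, which is an event of codimension two. If Bloch solutions
fail to exist because of resonances, the same equation gives a quantitative
transversality estimate.

In section~\ref{s:prelim}, we prepare a criterion for a set to have a null
projection. In section~\ref{s:types}, we construct solutions above the real line
and divide the zeros of $L$ into three types. The first two are treated in
section~\ref{s:two}. The third is treated in section~\ref{s:res}, where we
complete the proof of Theorem~\ref{th:main}. Theorem~\ref{th:loc} is proved in
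section~\ref{s:loc}.

\section{Preliminaries}\label{s:prelim}
Fix $Y\in(0,b_0)$ so that $v_0$ and $v_1$ are meromorphic near the strip
$|\im z|\le Y$ and have only real poles there. Let $|\cdot|_Y$ be the supremum norm
in this strip. The set $\mathcal W$ is compact in this norm. Until
section~\ref{s:loc}, $V$ denotes a function $E-v_{a,w}$.

\subsection{Complex phases}
We use the following known facts on the cocycles generated by periodic analytic
$2\times2$ matrices, for irrational $h$.
\begin{itemize}
\item[(a)] The Lyapunov exponent $L$ is jointly continuous in $h$ and in the
matrix, also if the determinant has zeros~\cite{AJS}.
\item[(b)] The norms of the products of length $n$ are at most $e^{nL+o(n)}$,
uniformly in the phase~\cite{Fu}. By (a) and subadditivity, this is also uniform in
compact families.
\item[(c)] The exponent is convex in $y$. For unimodular matrices, it is piecewise
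affine with slopes in $2\pi\Z$; if it is positive and affine near $y$, the cocycle
is uniformly hyperbolic near the line $\im z=y$, with holomorphic invariant
directions~\cite{Av}.
\end{itemize}

\begin{lemma}\label{le:basic}
The function $L(E-v_{a,w})$ is continuous in $(h,E,a,w)$, $h\notin\mathbb Q$, and
tends to infinity uniformly as $|E|\to\infty$. If $L(V)=0$, there is an integer
$\omega\ge0$ such that $L(V,y)=2\pi\omega y$ for small $y\ge0$.
\end{lemma}
\begin{proof}
Let $d$ be a product of factors $\sin^2\pi(z-a_j)$, $a_j\in\R$, that cancels the
poles of $v_0$ and $v_1(\cdot-a)$. The exponent of the analytic matrix $dA$ is
$L(V,y)+\int_y\ln|d|$, and the last term is affine in $y\ge0$ and independent of
$a$. So, $L(V)$ is continuous, and $L(V,\cdot)$ is convex on $[0,Y]$. For large
$|E|$, we get $L(V)\ge2L(V,Y/2)-L(V,Y)=\ln|E|+O(1)$. The last claim follows
from (c) and $L\ge0$.
\end{proof}

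\subsection{The pole and the density of states}
Let $\mathcal N_V$ be the integrated density of states of the operator~\eqref{op}
with the potential $-V$. The next lemma is a pointwise version of a standard
argument of Kotani theory; compare with~\cite[section 3]{skew}.

\begin{lemma}\label{le:ids}
If $V$ has a real pole and $L(V)=0$, then
$t^{-1}(\mathcal N_V(t)-\mathcal N_V(-t))$ is unbounded as $t\downarrow0$.
\end{lemma}
\begin{proof}
We use the Thouless formula and the basic properties of the Weyl function, which
hold since $\ln(1+|V|)\in L^1(\T)$, see~\cite{PF}. Let $m(x)$ be the Weyl function
for the phase $x$ and the spectral parameter $i\eta$, $\eta>0$. One has $\im m>0$,
\begin{equation*}
-1/m_-=V+i\eta+m,\qquad L(V+i\eta)=-\int_\T\ln|m|.
\end{equation*}
Hence $\im m_-=|m_-|^2(\eta+\im m)$, and $2L(V+i\eta)=\int_\T\ln(1+\eta/\im m)$.
Moreover, $|V|\le|m|+1/|m_-|\le1/\im m_++1/\im m_-$. Therefore,
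\begin{equation*}
4L(V+i\eta)\ge\int_\T\ln(1+\eta|V|).
\end{equation*}
As $V\notin L^1(\T)$, we see that $L(V+i\eta)/\eta\to\infty$ when $\eta\to0$. On the
other hand, as $L(V)=0$, the Thouless formula gives
$L(V+i\eta)=\frac12\int\ln(1+\eta^2/t^2)\,d\mathcal N_V(t)$. If the quotient in
the lemma were bounded, this would be $O(\eta)$.
\end{proof}

\subsection{Negligible sets}\label{ss:negl}
Fix $a$ that is not a pole of $v_0$, and let $Z$ be the set of $V=E-v_{a,w}$ such
that $L(V)=0$. It is compact. A subset of $Z$ is {\it negligible} if the
corresponding $w$ form a $\mathbb P$-null set. Let $\mathcal T$ be the space of
real trigonometric polynomials, and $\overline{\mathcal T}$ its closure in the
norm $|\cdot|_Y$.

Let $\mathcal S\subset Z$. Continuous $\R$-linear maps $\ell_V$,
$V\in\mathcal S$, from $\overline{\mathcal T}$ to $\R$ or $\R^2$ are called
{\it normals} to $\mathcal S$ if $\mathcal S$ carries a second countable topology
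in which, for any $\eta>0$, each $V$ has a neighborhood $O$ such that
\begin{equation}\label{cone}
|\ell_V(V'-V'')|\le\eta\,|V'-V''|_Y,\qquad V',V''\in O.
\end{equation}

\begin{lemma}\label{le:negl}
Assume that, for each $V\in\mathcal S$, either $\ell_V$ has rank two, or $\ell_V$
is real valued and takes both signs on positive elements of $\mathcal T$. Then
$\mathcal S$ is negligible.
\end{lemma}
\begin{proof}
By the Lindel\"of property, it suffices to show that $O$ is negligible if $\eta$ is
small, depending on $\ell=\ell_V$. We may replace $O$ with its closure in $Z$. Any
finite set of the $c_k$ has a density and is independent of the others. So, by the
Fubini theorem, it suffices to find a finite-dimensional space
$F\subset\mathcal T$ containing the constants such that each slice $O\cap(V'+F)$
has a Lebesgue null projection along the constants.

In the first case, take $F={\rm span}(1,f_1,f_2)$ with $\ell(f_1),\ell(f_2)$
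independent. By~\eqref{cone}, each slice lies in a Lipschitz graph over
$F\cap\ker\ell$. This graph has dimension $\dim F-2$, and its projection is null.

In the second case, choose $f_1>0$ with $\ell(f_1)=0$, and $f_2$ with
$\ell(f_2)=1$. We take $f_1=1$ if $\ell(1)=0$, and $f_2$ constant otherwise. Let
$F={\rm span}(f_1,f_2)$. By~\eqref{cone}, each slice lies on a curve
$V_s=V'+sf_1+\varphi(s)f_2$, $s\in\R$, where $\varphi$ has a small Lipschitz
constant. Then $V_{s'}-V_s\ge c(s'-s)$ on $\R$ for $s'>s$. So, the function
$n(s)=\mathcal N_{V_s}(0)$ is monotone, and
$\mathcal N_{V_s}(t)-\mathcal N_{V_s}(-t)\le n(s+t/c)-n(s-t/c)$. By
Lemma~\ref{le:ids}, $V_s\notin Z$ whenever $n$ is differentiable at $s$. Thus, the
slice has zero length.
\end{proof}

\section{Solutions above the real line}\label{s:types}
From now until section~\ref{s:loc}, $h$ is Diophantine.
\subsection{Three types of potentials}
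Below, $S=\{|\im z-y|<\sigma\}$ is a strip with rational $y,\sigma$ whose closure
lies in $\{0<\im z<Y\}$, and $B:S\to SL(2,\C)$ is holomorphic and periodic. Put
\begin{equation*}
M_N=\exp\big((\ln N)^{2\tau+1}\big),\qquad\delta_N=e^{-\sqrt N/2}.
\end{equation*}

\begin{proposition}\label{pro:types}
If $L(V)=0$, then, for some $S$, $V$ is of one of the following types.
\begin{itemize}
\item[I.] There are $B$, a holomorphic function $\mu$ and an integer $\omega\ge0$
such that
\begin{equation}\label{split}
AB=B_+\diag(\mu,1/\mu),\qquad\textstyle\int_y\ln|\mu|=2\pi\omega y.
\end{equation}
\item[II.] There are $u\not\equiv0$ holomorphic in $S$ and $\varsigma=\pm1$ such
that $u_++u_-=\varsigma Vu$ and $u(z+1)=\pm u(z)$.
\item[III.] For infinitely many $N$, there are $B$ and $\lambda$ such that
$\lambda^2=e(\pm Nh)$ and, in $S$,
\begin{equation}\label{approx}
\|B\|\le M_N,\qquad\|AB-B_+\diag(\lambda,1/\lambda)\|\le\delta_N.
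\end{equation}
\end{itemize}
\end{proposition}

Let $\omega$ be as in Lemma~\ref{le:basic}. If $\omega\ge1$, then $V$ is of type I
by (c), since holomorphic line bundles on an annulus are trivial.

In the rest of this section, $\omega=0$. In this case, the proposition is a
quantitative form of almost reducibility. For almost reducibility in general,
see~\cite{Av2,metrics}. We give a direct proof of the form we need, adapting the
duality method of~\cite{AJ} and the interpolation argument of~\cite{Ji}.

We translate $z$ by a small imaginary number. By (b) and the maximum principle,
we may then assume that $V$ is holomorphic near the strip $|\im z|\le\sigma$ and
that $\|A_n\|\le e^{o(n)}$ uniformly there. Now $V$ need not be real on $\R$.

\subsection{The dual equation}
A function $e(\kappa z/h)f(z)$, where $f(z)=\sum f_ke(kz)$, solves~\eqref{main} if
and only if $X(\kappa)f=0$, where
\begin{equation*}
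X(\kappa)f=e(\kappa)f_++e(-\kappa)f_--Vf,\qquad
X_{kl}(\kappa)=2\cos2\pi(\kappa+kh)\,\delta_{kl}-\hat V_{k-l}.
\end{equation*}
Let $X^\pm$ be the same operators built from $V(\cdot\pm i\sigma)$. Note that
\begin{equation}\label{U}
U=\begin{pmatrix}e(\kappa)f\\f_-\end{pmatrix}\quad\Longrightarrow\quad
AU-e(\kappa)U_+=\begin{pmatrix}-e(\kappa)X(\kappa)f\\0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{le:dual}
For $\kappa\notin\R$, the operators $X^\pm(\kappa)$ are invertible in
$\ell^2(\Z)$. For some $\kappa\in\R$, the equation $X(\kappa)f=0$ has a bounded
solution $(f_k)$ with $f_0=1$.
\end{lemma}
\begin{proof}
Let $TU=(AU)_-$. Consider $T$ in $L^2$ on the lines $\im z=\pm\sigma$, and in the
space of Fourier series with bounded coefficients. In each case,
$\|T^{\pm n}\|\le e^{o(n)}$, and so the spectrum of $T$ is a non-empty subset of the
unit circle. Eliminating one component as in~\eqref{U}, we see that $T-e(\kappa)$
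and $X(\kappa)$ are invertible simultaneously. This proves the first claim.

It also shows that, for some real $\kappa$, $X(\kappa)$ is a non-invertible limit of
invertible operators in $\ell^\infty(\Z)$. So, it has approximate null vectors of
norm one. We translate each of them so that $|f_0|\ge1/2$; this changes $\kappa$ by
a multiple of $h$. Then we pass to a pointwise limit along a subsequence and
normalize.
\end{proof}

Let $X_I$ be the restriction of $X$ to an interval $I$ of $n$ integers.

\begin{lemma}\label{le:minors}
Uniformly in $\kappa\in\R$ and $k,l\in I$, the adjugate matrix satisfies
\begin{equation*}
|({\rm adj}\,X_I(\kappa))_{kl}|\le e^{-2\pi\sigma|k-l|+o(n)}.
\end{equation*}
\end{lemma}
\begin{proof}
As $X^\pm$ are conjugate to $X$ by $\diag(e^{\mp2\pi\sigma k})$, it suffices to
prove that $\|{\rm adj}\,K_I\|\le e^{o(n)}$ for $K=X^\pm$.

The family $t\mapsto K(\kappa+t)$, $t\in\T$, belongs to the $C^*$-algebra generated
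by the shift and by $\diag(e(t+kh))$. This algebra has the trace
$\tr Q=\int_\T Q_{00}(t)\,dt$. For $\kappa\notin\R$, put
$\Phi(\kappa)=\frac12\tr\ln K^*K$. Since $d\Phi=\re\tr(K^{-1}dK)$, the function
$\Phi$ is harmonic. It depends only on $\im\kappa$, and equals
$2\pi|\im\kappa|+o(1)$ as $|\im\kappa|\to\infty$. Hence
$\Phi(\kappa)=2\pi|\im\kappa|$.

Let $|\im\kappa|=\eta>0$, and choose $s>0$ with $K^*K\ge s^2$. For any continuous
$\varphi$, one has $n^{-1}{\rm Tr}\,\varphi(K_I^*K_I)\to\tr\varphi(K^*K)$ uniformly
in $\re\kappa$. For polynomials, this follows from unique ergodicity and the decay
of $\hat V_k$, and the general case follows by approximation. If $s_j$ are the
singular values of $K_I$, we get
\begin{equation*}
\|{\rm adj}\,K_I\|\le s^{-1}\prod_j\max(s_j,s)=e^{2\pi\eta n+o(n)}.
\end{equation*}
The adjugate is entire and periodic in $\kappa$. So, this bound also holds for real
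$\kappa$, and $\eta$ is arbitrary.
\end{proof}

Fix $\kappa$ and $f$ as in Lemma~\ref{le:dual}, and put $c_0=\pi\sigma/20$.

\begin{lemma}\label{le:decay}
Let $|k|$ be large. If $\|2\kappa+lh\|\ge e^{-|k|^{2/3}}$ for
$|k|/25\le|l|\le3|k|$, then $|f_k|\le e^{-c_0|k|}$.
\end{lemma}
\begin{proof}
Let, say, $k>0$. Put $m=\lfloor k/4\rfloor$, $n=2m+1$ and $I_j=[j-m,j+m]$. The
reflection $l\mapsto-l$ followed by transposition turns $X_{I_0}(\kappa)$ into
$X_{I_0}(-\kappa)$. So, $\det X_{I_j}(\kappa)=R(t_j)$, where
$t_j=2\cos2\pi(\kappa+jh)$ and $R$ is a monic polynomial of degree $n$.

Let $J_0=\Z\cap[m/10,4m/5]$. Choose an interval of integers
$J_1\subset[k-4m/5,k+4m/5]$ so that $J=J_0\cup J_1$ has $n+1$ elements. By the
Lagrange formula,
\begin{equation*}
1=\sum_{j\in J}\frac{R(t_j)}{\prod_{i\ne j}(t_j-t_i)},\qquad
|t_j-t_i|=|2\sin\pi(2\kappa+(i+j)h)|\,|2\sin\pi(i-j)h|.
\end{equation*}
For any $x$, the product of $|2\sin\pi(x+ih)|$ over $i\in J_0$ or $i\in J_1$, with
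the smallest factor omitted, is at least $e^{-o(k)}$. Indeed, the other factors
exceed $ck^{-\tau}$, the discrepancy of the points $x+ih$ is $O(k^{-c})$, and
$\int_\T\ln|2\sin\pi x|=0$; so it suffices to apply the Koksma inequality to the
logarithm truncated at this level. As $k/25\le i+j\le3k$, the hypothesis bounds the
smallest factors. Thus, each denominator is at least $e^{-o(k)}$ in modulus, and
$|R(t_j)|\ge e^{-o(k)}$ for some $j\in J$.

For this $j$, $I=I_j$ and $i\in I$, Lemma~\ref{le:minors} gives
\begin{equation*}
|f_i|=\Big|\sum_{l\in I,\ l'\notin I}(X_I^{-1})_{il}\hat V_{l-l'}f_{l'}\Big|
\le e^{-2\pi\sigma\,{\rm dist}(i,\Z\setminus I)+o(k)}.
\end{equation*}
If $j\in J_0$, this contradicts $f_0=1$. So, $j\in J_1$, and we take $i=k$.
\end{proof}

\subsection{Completing the proof of Proposition~\ref{pro:types}}
We use an elementary remark. Let $U=(U_1,U_2)^T$ be holomorphic and periodic in a
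strip, and let $K^{-1}\le\|U\|\le K$. Then, in any narrower strip, $U$ is the first
column of a holomorphic periodic unimodular matrix of norm at most $CK^C$. Indeed,
$U^\perp=(-\bar U_2,\bar U_1)^T/\|U\|^2$ satisfies $\det(U,U^\perp)=1$, and so
$\bar\partial U^\perp=\chi U$ with a scalar $\chi$. Solving
$\bar\partial\chi_1=\chi$ by the Cauchy integral in the annulus, we get the second
column $U^\perp-\chi_1U$.

\subsubsection{The non-resonant case}
Assume that $\|2\kappa+lh\|\ge e^{-\sqrt{|l|}}$ for all large $|l|$. By
Lemma~\ref{le:decay}, $f$ is holomorphic in a strip. If $2\kappa+lh\in\Z$ for some
$l$, then $u=e(-lz/2)f$ shows that $V$ is of type II.

Otherwise, consider $U$ from~\eqref{U}. It has no zeros, as a zero would propagate
along a dense orbit. Complete it to a matrix $B$. With $\lambda=e(\kappa)$, we get
\begin{equation}\label{triang}
B_+^{-1}AB=\begin{pmatrix}\lambda&b\\0&1/\lambda\end{pmatrix}.
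\end{equation}
Multiplying $B$ on the right by
$\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ replaces $b$ with
$b+\lambda\beta-\beta_+/\lambda$. The divisors $|\lambda^2-e(lh)|$ exceed
$ce^{-\sqrt{|l|}}$. So, we can remove $b$, and $V$ is of type I.

\subsubsection{The resonant case}
Now, let $\|2\kappa\pm Nh\|<e^{-\sqrt N}$, with one of the signs, for infinitely many
$N$. Fix such a large $N$. As $h$ is Diophantine,
\begin{equation}\label{nonres}
\|2\kappa+lh\|\ge cN^{-\tau},\qquad|l|<N.
\end{equation}
By Lemma~\ref{le:decay}, $|f_k|\le e^{-c_0|k|}$ for $\ln^2N\le|k|<N/3$. Put
$\tilde f=\sum_{|k|\le N/4}f_ke(kz)$. The $k$-th coefficient of
$X\tilde f=X(\tilde f-f)$ is $O(e^{-c_0N/4})$ if $|k|\le N/4$, and at most
$e^{C\ln^2N-c_0|k|}$ otherwise. Hence, in the strip $|\im z|\le\sigma/100$,
\begin{equation*}
|\tilde f|\le e^{C\ln^2N},\qquad|X(\kappa)\tilde f|\le e^{-cN}.
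\end{equation*}
On each horizontal line in this strip, $\tilde f$ differs by $o(1)$ from a
trigonometric polynomial of degree at most $\ln^2N$ with mean value $1$. By the
Bernstein inequality, $|\tilde f|\ge1/4$ on an interval of length $c\ln^{-2}N$ of
this line. Any orbit enters this interval in at most $C(\ln N)^{2\tau}$ steps. So,
by~\eqref{U}, the vector $U$ built from $\tilde f$ satisfies
$\|U\|\ge\exp(-C(\ln N)^{2\tau})$ in the strip.

Completing $U$, we get $B$ with $\|B\|\le\exp(C(\ln N)^{2\tau})$ for
which~\eqref{triang} holds up to $O(e^{-cN})$. Using~\eqref{nonres}, we remove the
harmonics of $b$ of orders less than $N$. This preserves the form of the bound on
$B$, and the other harmonics sum to $O(e^{-cN})$ in a narrower strip independent of
$N$. Finally, we change $\lambda$ by $O(e^{-\sqrt N})$ so that
$\lambda^2=e(\mp Nh)$. This yields~\eqref{approx}, and $V$ is of type III.\qed

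\section{Potentials of the first two types}\label{s:two}
In this section, $a$ is fixed so that no point $a+kh$, $k\in\Z$, is a pole of
$v_0$. This excludes countably many $a$. Then $V$ has a simple pole at $a$, with a
real residue $\rho\ne0$, and is regular at $a+kh$, $k\ne0$. We prove

\begin{proposition}\label{pro:two}
The elements of $Z$ of types I and II form a negligible set.
\end{proposition}
We can fix the strip $S$, the integer $\omega$ and the signs, as they take countably
many values. For each $V$, we fix a choice of $B$ or of $u$. The objects related to
$V'$ and $V''$ are marked with primes.

\subsection{The product of Bloch solutions}
Let $V$ be of type I. Write
\begin{equation*}
B=\begin{pmatrix}p&q\\r&s\end{pmatrix},\qquad G=pq,\qquad P=ps+qr.
\end{equation*}
By~\eqref{split}, $\mu p_+=Vp-r$, $\mu r_+=p$, $q_+=\mu(Vq-s)$ and $s_+=\mu q$.
Hence $G_-=rs$ and
\begin{equation}\label{GP}
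G_+=V^2G-VP+G_-,\qquad P_+=2VG-P,\qquad P^2-4GG_-=1.
\end{equation}
Eliminating $P$, we get the quadratic equation
\begin{equation}\label{Psi}
\Psi(G):=V^4G^2-2V^2G(G_++G_-)+(G_+-G_-)^2-V^2=0.
\end{equation}
For two potentials, the Wronskian $W=p's''-r'q''$ satisfies
\begin{equation}\label{wr}
(\mu'/\mu'')\,W_+=W+(V'-V'')\,p'q''.
\end{equation}
We use the topology defined by $|V'-V''|_Y$ and by the uniform distance between
$B'$ and $B''$ on the line $\im z=y$. If $V'$ and $V''$ are close to $V$, then $W$
is close to $1$ on this line, and $p'q''/W$ is close to $G$. By~\eqref{wr}
and~\eqref{split},
\begin{equation*}
\int_y\ln|1+(V'-V'')p'q''/W|=0.
\end{equation*}
Therefore, the functionals
\begin{equation}\label{normal}
\ell_V(f)=\re\int_yfG
\end{equation}
are normals to the set of potentials of type I. By Lemma~\ref{le:negl}, it remains
to consider those $V$ for which $\ell_V$ has only one sign on positive elements of
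$\mathcal T$.

\subsection{Normals of constant sign}
Define the sequence $\psi$ by
\begin{equation*}
\psi_0=0,\qquad\psi_{\pm1}=1,\qquad
\psi_{k+1}+\psi_{k-1}=V(a+kh)\psi_k,\quad k\ne0.
\end{equation*}

\begin{lemma}\label{le:sign}
If $\ell_V\ge0$, or $\ell_V\le0$, on positive elements of $\mathcal T$, then
$\psi\in\ell^2(\Z)$.
\end{lemma}

Let us first check that this settles the case of type I. For two potentials with
$\psi',\psi''\in\ell^2(\Z)$, the Green formula on the two half-lines gives
\begin{equation*}
\sum_{\pm k>0}(V'-V'')(a+kh)\,\psi'_k\psi''_k=0.
\end{equation*}
So, in the topology defined by the $\ell^2$-distance between $\psi'$ and $\psi''$,
the pairs of functionals $f\mapsto\sum_{\pm k>0}f(a+kh)\psi_k^2$ are normals to the
set of such potentials. These functionals are non-zero mutually singular measures.
So, the rank is two, and Lemma~\ref{le:negl} applies.

\begin{proof}[Proof of Lemma~\ref{le:sign}]
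Equations~\eqref{GP} are invariant under $(G,P)\mapsto(-G,-P)$. So, we may assume
that $\ell_V(f)=\int_\T f\,d\nu$, where $\nu\ge0$ is a finite measure, possibly
zero. By~\eqref{normal}, $\hat G_k+\overline{\hat G_{-k}}=2\hat\nu_k$. Hence
\begin{equation*}
G(z)=\int_\T i\cot\pi(z-x)\,d\nu(x)+i\,\im\hat G_0+
\sum_{k\ge1}\Big(\hat G_{-k}e(-kz)-\overline{\hat G_{-k}}\,e(kz)\Big).
\end{equation*}
The integral has a non-negative real part for $\im z>0$. The series converges for
$|\im z|<y+\sigma$ and is purely imaginary on $\R$. Thus, $G$ is holomorphic for
$0<\im z\le y$, and
\begin{equation}\label{herglotz}
\re G(z)\ge-C\,\im z,\qquad\lim_{z\to x}(z-x)G(z)=\frac i\pi\,\nu(\{x\}),
\quad x\in\R.
\end{equation}
All the limits in this proof are non-tangential, and we call limits as
in~\eqref{herglotz} residues. The function $P=VG+(G_--G_+)/V$ continues
meromorphically, and~\eqref{GP} and~\eqref{Psi} remain valid.

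Put $m^\pm=\nu(\{a\pm h\})/\pi$. Then $G_\pm/V\to im^\pm/\rho$ as $z\to a$.
By~\eqref{Psi}, the function $\xi=VG$ satisfies
\begin{equation*}
\xi^2-2\xi\,\frac{G_++G_-}V+\Big(\frac{G_+-G_-}V\Big)^2=1.
\end{equation*}
Being continuous, it tends to one of the roots of the limit equation,
\begin{equation*}
\xi_0=i(m^++m^-)/\rho\pm\sqrt{1-4m^+m^-/\rho^2}.
\end{equation*}
So, $G(z)/(z-a)\to\xi_0/\rho$. On the ray $\arg(z-a)=\varphi$, the inequality
in~\eqref{herglotz} gives $\re(\xi_0e^{i\varphi})/\rho\ge-C\sin\varphi$. Letting
$\varphi$ tend to $0$ and to $\pi$, we find $\re\xi_0=0$. Therefore,
$4m^+m^-\ge\rho^2$, and both $m^\pm$ are positive.

The functions $G$ and $P_+=VG+(G_+-G_-)/V$ stay bounded as $z\to a$. So, for $k=1$,
the residues of $(G,P,G_-)$ at $a+kh$ are equal to
$im^+(\psi_k^2,\,2\psi_k\psi_{k-1},\,\psi_{k-1}^2)$. By the first two equations
in~\eqref{GP} and induction, this holds for all $k\ge1$. Hence
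$\pi m^+\sum_{k>0}\psi_k^2\le\nu(\T)$. For $k<0$, one argues in the same way, writing
these equations as $G_-=V^2G-VP_++G_+$ and $P=2VG-P_+$.
\end{proof}

\subsection{Periodic solutions}
For two potentials of type II, the function $W=u'_+u''-u'u''_+$ is periodic, and
\begin{equation}\label{wr2}
W-W_-=\varsigma(V'-V'')u'u''.
\end{equation}
So, $\int_y(V'-V'')u'u''=0$, and the maps $\ell^1(f)=\int_yfu^2\in\C=\R^2$ are
normals for the topology of uniform convergence of $u$ on the line $\im z=y$. By
Lemma~\ref{le:negl}, it remains to consider those $V$ for which $\ell^1$ has rank
less than two.

Multiplying $u$ by a constant, we may then assume that $\ell^1$ is real. So, $g=u^2$
satisfies $\hat g_k=\overline{\hat g_{-k}}$; it is holomorphic for
$|\im z|<y+\sigma$ and real on $\R$. The identity
$2\varsigma Vuu_+=V^2g+g_+-g_-$ shows that $gg_+$ is the square of a meromorphic
function. Hence, a zero of $g$ of odd order would propagate along a dense orbit.
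Therefore, all the zeros of $g$ have even order, and $u$ is holomorphic for
$|\im z|<y+\sigma$. Multiplying it by $i$ if necessary, we assume that $u$ is real
on $\R$. As $Vu$ is holomorphic, $u(a)=0$.

This zero gives a second normal. Splitting the set of potentials into countably
many parts, we fix a rational $y_1\in(0,y)$ such that $u\ne0$ on the line
$\im z=y_1$. For $F$ periodic and holomorphic in the strip $|\im z|\le y$, let
$\mathcal RF$ be the periodic solution of $W-W_-=F-\hat F_0$ that vanishes at $a$.
As $h$ is Diophantine, $\mathcal R$ is bounded from this strip to the strip
$|\im z|\le y_1$. The Wronskian in~\eqref{wr2} vanishes at $a$, and so equals
$\varsigma\mathcal R((V'-V'')u'u'')$. Moreover,
$W/(u''u''_+)=(u'/u'')_+-u'/u''$ has zero mean on the line $\im z=y_1$. Put
\begin{equation*}
\ell^2(f)=\re\int_{y_1}\frac{\mathcal R(fu^2)}{uu_+}.
\end{equation*}
We see that the pairs $(\ell^1,\ell^2)$ are normals for the topology of uniform
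convergence of $u$ in the strip $|\im z|\le y$.

To compute their rank, take $f_*=u(u_+^3-u_-^3)$, which is a limit of elements of
$\mathcal T$ in this strip. One has $f_*u^2=(uu_+)^3-(u_-u)^3$. So,
$\ell^1(f_*)=0$, $\mathcal R(f_*u^2)=(uu_+)^3$ and
$\ell^2(f_*)=\int_\T(uu_+)^2>0$. As $\ell^1(1)>0$, the rank is two. This completes
the proof of Proposition~\ref{pro:two}.\qed

\section{Resonant potentials}\label{s:res}
\subsection{The proof of Theorem~\ref{th:main}}
We shall prove
\begin{proposition}\label{pro:res}
For almost every $(a,w)$, there is no $E$ such that $E-v_{a,w}$ is of type III.
\end{proposition}

Let us deduce Theorem~\ref{th:main}. By Lemma~\ref{le:basic}, condition~\eqref{pos}
is open, and it fails only if $L(E-v_{a,w})=0$ for some $E$. By
Propositions~\ref{pro:types}, \ref{pro:two} and~\ref{pro:res}, the closed set of
such $(a,w)$ has a null section for almost every $a$. So, it has measure zero.

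If $v_0$ has no real poles, we apply this result with $v_0$ and $v_1$ replaced by
$0$ and $v_0(\cdot+a)+v_1$. As $L$ and $\mathbb P$ are invariant under real
translations of $z$, the conclusion holds for every position of the pole.\qed

\subsection{A transversality estimate}
We turn to Proposition~\ref{pro:res}. It suffices to fix the strip $S$, a compact
interval of energies and a closed arc of values of $a$ free of poles of $v_0$. The
constants below depend on these choices, but not on $N$. Fix a large $N$ and one of
the four values of $\lambda$, and write $M=M_N$, $\delta=\delta_N$.

Enlarge the energy interval by $1$ at each end, and let $\Omega$ be the set of
$(E,a,w)$ for which~\eqref{approx} holds for some $B$ with $2\delta$ in place of
$\delta$. We call $E$, $a$, $\re c_k$ and $\im c_k$ the coordinates. Given a point
of $\Omega$, its matrix $B$ and a coordinate $t$, we put $G=pq$ and
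\begin{equation*}
\zeta(t)=\int_y\frac{\partial V}{\partial t}\,G.
\end{equation*}
Let $\beta=M^{-40}$, and let $k_0$ be the least integer such that
$M^2e^{-2\pi\sigma k_0}\le\beta$. So, $k_0\le C\ln M$.

\begin{lemma}\label{le:trans}
Among the coordinates $E$, $a$, $\re c_k$, $\im c_k$, $k\le k_0$, there are two,
$t_1$ and $t_2$, such that $|\im(\overline{\zeta(t_1)}\zeta(t_2))|\ge\beta^2$.
\end{lemma}
\begin{proof}
Assume the contrary. If $\varphi$ is the argument of the $\zeta(t)$ of largest
modulus, then
\begin{equation}\label{real}
|\im(e^{-i\varphi}\zeta(t))|\le\beta
\end{equation}
for all these coordinates. Let $g$ be the real trigonometric polynomial of degree
$k_0$ with $\hat g_0=\re(e^{-i\varphi}\hat G_0)$ and
$\hat g_{-k}=e^{-i\varphi}\hat G_{-k}$, $1\le k\le k_0$. By~\eqref{real},
$\hat g_k=e^{-i\varphi}\hat G_k+O(\beta)$ for $0\le k\le k_0$. As $|G|\le M^2$ in
$S$, we get
\begin{equation}\label{Gg}
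|g|\le CM^2\ \text{ for }|\im z|\le y,\qquad
G=e^{i\varphi}g+O(\beta)\ \text{ for }\im z=y.
\end{equation}

The computation that led to~\eqref{Psi} now gives $\Psi(G)=O(M^C\delta)$ in $S$. So,
$\Psi(e^{i\varphi}g)=O(M^2\beta)$ on the line $\im z=y$. With $d$ as in the proof of
Lemma~\ref{le:basic}, the function $d^4\Psi(e^{i\varphi}g)$ is holomorphic and
$O(M^4)$ for $|\im z|\le y$. By the three lines theorem, it is
$O(M^4\beta^{1/4})=O(M^{-6})$ for $|\im z|\le y/2$. Consider the function
\begin{equation*}
\frac{\Psi(e^{i\varphi}g)}{V^4}=e^{2i\varphi}\Big(g^2-\frac{2g(g_++g_-)}{V^2}
+\frac{(g_+-g_-)^2}{V^4}\Big)-\frac1{V^2}.
\end{equation*}
It is holomorphic in a disk of fixed radius centered at $a$, and is $O(M^{-6})$ on
its boundary. Its value at $a$ gives $g(a)=O(M^{-3})$. Then its second Taylor
coefficient gives
\begin{equation}\label{der}
e^{2i\varphi}\Big(\frac{dg}{dz}(a)\Big)^2=\rho^{-2}+O(M^{-1}).
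\end{equation}

On the other hand, $\partial V/\partial a$ is real on $\R$ and has one pole per
period, with the principal part $\rho/(z-a)^2$. By the residue theorem,
\begin{equation*}
\im\int_y\frac{\partial V}{\partial a}\,g
=\frac1{2i}\Big(\int_y-\int_{-y}\Big)\frac{\partial V}{\partial a}\,g
=-\pi\rho\,\frac{dg}{dz}(a).
\end{equation*}
By~\eqref{real} and~\eqref{Gg}, the left-hand side is $O(\beta)$. This
contradicts~\eqref{der}.
\end{proof}

\subsection{The proof of Proposition~\ref{pro:res}}
Let $\eta=M^{-K}$, where the constant $K$ is chosen below. On the line $\im z=y$, a
matrix bounded by $M$ in $S$ is determined up to $\eta/2$ by $O(\ln M)$ Fourier
coefficients. So, in the uniform norm on this line, these matrices are covered by
$e^{O(\ln^2M)}$ closed balls of radius $\eta$. We also cut the range of $a$ into
closed arcs of length at most $\eta$. The points of $\Omega$ that have $a$ in a given
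arc and admit a matrix $B$ in a given ball form a {\it piece}. There are
$e^{O(\ln^2M)}$ pieces, and they are compact by the Montel theorem.

In a non-empty piece, fix a point, its matrix $B$ in the ball, and the coordinates
$t_1,t_2$ from Lemma~\ref{le:trans}. Consider two points of the piece that differ
only in $t_1$ and $t_2$, by $\Delta=(\Delta_1,\Delta_2)$. They have the same
$\lambda$. So, \eqref{wr} holds with $\mu'=\mu''$, up to an error $O(M\delta)$, and
\begin{equation*}
\int_y(V'-V'')p'q''=O(M\delta).
\end{equation*}
On the line $\im z=y$, we have $p'q''=G+O(M\eta)$,
$|\partial V/\partial t_j|\le M^C$ and
$V'-V''=\sum_j\Delta_j\,\partial V/\partial t_j+O(\eta|\Delta|)$. With
Lemma~\ref{le:trans}, this yields
\begin{equation*}
M^{-C}|\Delta|\le|\Delta_1\zeta(t_1)+\Delta_2\zeta(t_2)|\le M^C(\eta|\Delta|+\delta),
\end{equation*}
where $C$ does not depend on $K$. For a large $K$, we get $|\Delta|\le M^C\delta$.

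Thus, the sections of a piece by the planes $(t_1,t_2)$ have areas at most
$M^C\delta^2$. The densities of the $c_k$, $k\le k_0$, do not exceed $M^C$. By the
Fubini theorem, the measure of $\Omega$ with respect to $dE\,da\,d\mathbb P$ is at
most $\delta^2e^{O(\ln^2M)}$.

If~\eqref{approx} holds at $(E,a,w)$, with $E$ in the original interval, then
$(E+t,a,w)\in\Omega$ for $|t|\le\delta/M$. So, the set of $(a,w)$ for which such an
$E$ exists has measure at most $\delta_Ne^{O(\ln^2M_N)}$. This is summable in $N$,
and the Borel--Cantelli lemma completes the proof.\qed

\section{Localization}\label{s:loc}
By Theorem~\ref{th:main} and the Fubini theorem, for almost every $(a,w)$,
condition~\eqref{pos} holds for almost every $h$. So, Theorem~\ref{th:loc} follows
from

\begin{proposition}
Let $v$ be a potential, and let $\theta\in\R$ not be a pole of $v$. For almost every
$h$ such that $L(E-v)>0$ for all $E$, the operator $H_\theta$ has pure point
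spectrum with exponentially decaying eigenfunctions.
\end{proposition}
We follow the plan of~\cite{BG} and check that the poles do not affect it.

\subsection{Regular sites}
We discard the countably many $h$ for which $\theta+h\Z$ meets a pole. It suffices
to consider $h$ in a compact set
$\mathcal D=\{h\in\T:\|kh\|\ge\gamma/(k\ln^2(k+1)),\ k\ge1\}$. By continuity, we can
also restrict $(h,E)$ to one of countably many compact rectangles where
$|L-L_0|<\varepsilon=L_0/100$ for $h\in\mathcal D$, with a constant $L_0>0$. By the
Schnol theorem, it suffices to show that, for almost every $h$, any solution of
$H_\theta\psi=E\psi$ with $\psi_k=O(1+|k|)$ decays exponentially. Fix such a
solution $\psi\ne0$.

Let $d$ cancel the poles of $v$ as before. Normalize it by $\int_\T\ln|d|=0$, and let
$D_n$ be the products of the analytic matrices $D=dA$. By (b),
\begin{equation*}
\|D_n(x)\|\le Ce^{(L_0+2\varepsilon)n},\qquad
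\prod_{j=0}^{n-1}|d(x+jh)|\le Ce^{\varepsilon n}.
\end{equation*}
Put $T_n=e^{(L_0-2\varepsilon)n}$, and call a site $k$ {\it $n$-regular} if
$\|D_n(\theta+(k-\lfloor n/2\rfloor)h)\|\ge T_n$. The entries of $A_n$ are, up to
sign, Dirichlet determinants. So, by the Cramer rule, an $n$-regular site lies
within distance $2$ of the center of an interval of length $n$, $n-1$ or $n-2$ whose
Green function is bounded by $Ce^{4\varepsilon n-L_0|i-j|}$. Hence, for large $n$,
\begin{equation}\label{reg}
|\psi_k|+|\psi_{k\pm1}|\le e^{-L_0n/3}\max_{|l-k|\le n}|\psi_l|.
\end{equation}

Next, we check that
\begin{equation}\label{ldt}
{\rm mes}\{x\in\T:\|D_n(x)\|\le10\,T_n\}\le e^{-cn}.
\end{equation}
Let $m=\lfloor c'n\rfloor$ with a small $c'>0$, and let
$u=\max(0,(n+m)^{-1}\ln\|D_{n+m}\|)$. This function is subharmonic and uniformly
bounded in a strip, and $\int_\T u\ge L_0-\varepsilon$. If $x$ belongs to the set
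in~\eqref{ldt}, then $u(x-jh)\le L_0-3\varepsilon/2$ for $1\le j\le m$, as
$\|D_{n+m}(x-jh)\|\le C^m\|D_n(x)\|$. By~\cite[Theorem 3.8]{GS}, for a bounded
periodic subharmonic $u$ and $h\in\mathcal D$, the average
$\frac1m\sum_{j=1}^mu(x-jh)$ deviates from $\int_\T u$ by more than $t$ only on a set
of measure at most $e^{-ctm+o(m)}$. This gives~\eqref{ldt}.

\subsection{Elimination of the energy}
The potential is the sum of a rational function of $e(z)$ and of a function analytic
near $\R$. Truncating the Fourier series of the latter, we get $\tilde v$, rational
in $e(z)$ of degree $O(n)$, with $|v-\tilde v|\le e^{-C_0n}$ on $\R$, where $C_0$ is
large. Define $\tilde D_n$ from $\tilde v$ and an energy $E'$, and put
\begin{equation*}
\mathcal B_n(h,E')=\{x\in\T:\|\tilde D_n(x)\|_{HS}\le5\,T_n\},
\end{equation*}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. If $|E-E'|\le2e^{-C_0n}$, then
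$\|D_n-\tilde D_n\|\le1$. So, $\mathcal B_n(h,E')$ contains all $x$ with
$\|D_n(x)\|<T_n$. It consists of $O(n^2)$ arcs, whose lengths are at most $e^{-cn}$
by~\eqref{ldt}.

Apply this with $E'=E$ and with $Kn$ in place of $n$, where $K$ is a large integer.
An orbit of length $2n^3+1$ visits each arc at most once. So, there is
$j\in[2,n^3]$ such that both $j$ and $-j$ are $Kn$-regular. By~\eqref{reg}, for large
$n$, the operator with the potential $\tilde v$ restricted to $[-j,j]$ has an
eigenvalue $E'$ with $|E-E'|\le2e^{-C_0n}$.

Let $\Gamma_n$ be the set of $(h,x)\in\T^2$ such that $x$ is a boundary point of
$\mathcal B_n(h,E')$ for an eigenvalue $E'$ of one of these restrictions, $j\le n^3$.
It depends neither on $E$ nor on $\psi$. In the variables $\tan\pi h$ and
$\tan\pi x$, it is semi-algebraic of degree at most $n^C$, and it has finite fibers
over $h$. By the cylindrical decomposition in a fixed number of
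variables~\cite{BPR}, it is covered by at most $n^{C_1}$ graphs of monotone functions
$x_i(h)\in[0,1]$ defined on intervals, possibly reduced to points. We conclude that,
if the site $k+\lfloor n/2\rfloor$ is not $n$-regular, then, for some $i$,
\begin{equation}\label{hit}
\|\theta+kh-x_i(h)\|\le e^{-cn}.
\end{equation}

\subsection{Completing the proof}
Let $N=n^{C_1+2}$. By the maximal inequality for the measure $|dx_i|$, the function
$x_i$ is $N/2$-Lipschitz outside a set of measure $C/N$. There, for $|k|\ge N$, the
map $h\mapsto kh-x_i(h)$ expands distances by at least $|k|/2$, and so~\eqref{hit}
holds on a set of measure at most $Ce^{-cn}$. Thus, the set of $h$ for
which~\eqref{hit} holds for some $i$ and some $N\le|k|\le10N$ has measure at most
$Cn^{C_1}(1/N+Ne^{-cn})$. This is summable in $n$.

Therefore, for almost every $h$, every $E$ and $\psi$ as above, and all large $n$,
the sites with $2N\le|k|\le7N$ are $n$-regular. Iterating~\eqref{reg}
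$\lfloor N/n\rfloor$ times, we get $|\psi_k|\le e^{-L_0N/4}$ for $3N\le|k|\le6N$. As
$n$ varies, these ranges cover all large $|k|$, and so $\psi$ decays
exponentially.\qed

\begin{thebibliography}{99}
\bibitem{Av} A.~Avila, Global theory of one-frequency Schr\"odinger operators,
{\it Acta Math.} 215 (2015), 1--54.
\bibitem{Av2} A.~Avila, KAM, Lyapunov exponents and the spectral dichotomy for
typical one-frequency Schr\"odinger operators, preprint, 2023.
\bibitem{AJ} A.~Avila and S.~Jitomirskaya, Almost localization and almost
reducibility, {\it J. Eur. Math. Soc.} 12 (2010), 93--131.
\bibitem{AJS} A.~Avila, S.~Jitomirskaya and C.~Sadel, Complex one-frequency cocycles,
{\it J. Eur. Math. Soc.} 16 (2014), 1915--1935.
\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, {\it Algorithms in real algebraic
geometry}, Springer, 2006.
\bibitem{BG} J.~Bourgain and M.~Goldstein, On nonperturbative localization with
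quasi-periodic potential, {\it Ann. of Math.} 152 (2000), 835--879.
\bibitem{FK} A.~Fedotov and F.~Klopp, Semiclassical asymptotics of meromorphic
solutions of difference equations, arXiv preprint, 2019.
\bibitem{Fu} A.~Furman, On the multiplicative ergodic theorem for uniquely ergodic
systems, {\it Ann. Inst. H.~Poincar\'e Probab. Statist.} 33 (1997), 797--815.
\bibitem{GJ} L.~Ge and S.~Jitomirskaya, Supercritical Anderson localization for
Diophantine frequencies, arXiv:2612.25132.
\bibitem{GS} M.~Goldstein and W.~Schlag, H\"older continuity of the integrated density
of states for quasi-periodic Schr\"odinger equations and averages of shifts of
subharmonic functions, {\it Ann. of Math.} 154 (2001), 155--203.
\bibitem{GFP} D.~Grempel, S.~Fishman and R.~Prange, Localization in an incommensurate
potential: an exactly solvable model, {\it Phys. Rev. Lett.} 49 (1982), 833--836.
\bibitem{JSY} W.~Jian, J.~Shi and X.~Yuan, Anderson localization for long-range
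operators with singular potentials, arXiv:2002.08773.
\bibitem{Ji} S.~Jitomirskaya, Metal-insulator transition for the almost Mathieu
operator, {\it Ann. of Math.} 150 (1999), 1159--1175.
\bibitem{JK} S.~Jitomirskaya and I.~Kachkovskiy, Sharp arithmetic localization for
quasiperiodic operators with monotone potentials, arXiv:2407.00703.
\bibitem{JL} S.~Jitomirskaya and W.~Liu, Arithmetic spectral transitions for the
Maryland model, {\it Comm. Pure Appl. Math.} 70 (2017), 1025--1051.
\bibitem{Ka} I.~Kachkovskiy, Localization for quasiperiodic operators with unbounded
monotone potentials, {\it J. Funct. Anal.} 277 (2019), 3467--3490.
\bibitem{LXLS} T.~Liu, X.~Xia, S.~Longhi and L.~Sanchez-Palencia, Anomalous mobility
edges in one-dimensional quasiperiodic models, {\it SciPost Phys.} 12 (2022), 027.
\bibitem{PF} L.~Pastur and A.~Figotin, {\it Spectra of random and almost-periodic
operators}, Springer, 1992.
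\bibitem{Si} B.~Simon, Almost periodic Schr\"odinger operators IV. The Maryland model,
{\it Ann. Physics} 159 (1985), 157--183.
\bibitem{SS} B.~Simon and T.~Spencer, Trace class perturbations and the absence of
absolutely continuous spectra, {\it Comm. Math. Phys.} 125 (1989), 113--125.
\bibitem{WZ} Y.~Wang and Q.~Zhou, Exact new mobility edges, arXiv:2501.17523.
\bibitem{Zh} X.~Zhang, Anderson localization for block Jacobi operators with
quasi-periodic meromorphic potential, arXiv:2303.01072.
\bibitem{ZZ} Y.-C.~Zhang and Y.-Y.~Zhang, Lyapunov exponent, mobility edges, and
critical region in the generalized Aubry--Andr\'e model with an unbounded
quasiperiodic potential, {\it Phys. Rev. B} 105 (2022), 174206.
\bibitem{skew} All coupling localization for quadratic skew-shift Schr\"odinger
operators, arXiv:2612.36474.
\bibitem{metrics} Invariant metrics and almost reducibility of analytic matrix
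cocycles, arXiv:2612.42696.
\end{thebibliography}
\end{document}
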